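\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fo}{\mathfrak{o}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\backslash}

\newtheorem{thm}{Theorem}[section]
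\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[The Generic Summand Conjecture]{Congruences of Cusp Forms and the Generic Summand Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F70, 22E55; Secondary 11F30, 11F33}
\keywords{Bessel Modules, Bessel Periods, Branching Problem, Generic Parameters, Function Fields}

\begin{abstract}
We prove the Generic Summand Conjecture of Jiang and Zhang over function fields of odd characteristic, for all special orthogonal and unitary groups and every first occurrence index, and show that there are infinitely many generic summands. The main tool is a congruence between tempered cusp forms and vectors of Steinberg type. Over number fields we prove the conjecture for special orthogonal groups when the first occurrence index is at most one.
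\end{abstract}

\maketitle

\section{Introduction}

A Bessel-Fourier coefficient turns a cuspidal representation $\pi$ of a special orthogonal or unitary group $G$ into a space $\CF^{\ell,w}(\pi)$ of automorphic functions on a smaller group $H$ of the same kind. This space, the {\sl Bessel module}, depends on an integer $\ell\geq0$ and on an anisotropic vector $w$, which specifies a rational nilpotent orbit. The largest $\ell$ for which some Bessel module is non-zero is the {\sl first occurrence index} $\ell_0$ of $\pi$. At this index the Bessel modules are cuspidal, and the automorphic branching problem asks for their spectrum (\cite[Question 5.3]{JZ19}).

The problem comes from the theory of twisted automorphic descents of D. Jiang and L. Zhang (\cite{JZ20}), which extends the descent of Ginzburg, Rallis and Soudry (\cite{GRS11}). That theory reconstructs $\pi$ from its global Arthur parameter and one summand $\sigma$ of $\CF^{\ell_0,w}(\pi)$. The construction requires $\sigma$ to have a generic parameter, and the main theorem of \cite{JZ20} assumes that such a $\sigma$ exists (\cite[Conjecture 2.3]{JZ20}, \cite[Conjecture 5.4]{JZ19}).

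\begin{conj}[Generic Summand]\label{conj}
If $\pi$ has a generic global parameter, then for some cuspidal realization of $\pi$ and some $w$, the Bessel module $\CF^{\ell_0,w}(\pi)$ pairs non-trivially with a cuspidal representation of $H(\BA)$ that has a generic global parameter.
\end{conj}

The conjecture was formulated over number fields. We know of the following results towards it.
\begin{enumerate}
\item In \cite[Section 7]{JZ20}, it is verified in special cases attached to the regular and subregular partitions.
\item In \cite[Theorem 3.1]{JZ19}, it is shown for orthogonal groups that a non-generic parameter in a Bessel module contains a block $(\tau,2)$ with $\tau$ a constituent of the parameter of $\pi$. This settles the conjecture when all those constituents are too large for such a block to exist.
\item In \cite{W}, J. Wen uses equidistribution to prove it for totally definite orthogonal groups in at least five variables that are split at all finite places. There $\ell_0=0$.
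\end{enumerate}

Over a function field, global parameters are supplied by the work of L. Lafforgue and V. Lafforgue (Section \ref{ssec-par}), and Conjecture \ref{conj} makes sense word for word. Our main result proves it in that setting, in a stronger form.

\begin{thm}[Generic Summands]\label{thm-main}
Let $k$ be a global function field of odd characteristic and $G$ a special orthogonal or unitary group over $k$. Let $\pi$ be a cuspidal representation of $G(\BA)$ with a generic global parameter, in any cuspidal realization. Take any $w$ for which $\CM=\CF^{\ell_0,w}(\pi)$ is non-zero, and let $\CM_\gen$ be the sum of the irreducible summands of $\CM$ that have generic global parameters.
\begin{enumerate}
\item $\CM_\gen$ is non-zero. Moreover, for every finite set $S$ of places, $\CM$ and $\CM_\gen$ have the same annihilator in the Hecke algebra of $\prod_{v\in S}H(k_v)$.
\item If $H$ is not the trivial group, then $\CM_\gen$ has infinitely many pairwise non-isomorphic irreducible summands.
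\end{enumerate}
\end{thm}

There is no restriction on the rank, on $\ell_0$, or on the ramification, and $G$ need not be quasi-split. The proof uses neither an average of central $L$-values nor the Gan-Gross-Prasad conjecture. Over a function field of characteristic $p$, a Fourier coefficient is a finite sum whose denominators are powers of $p$, so it preserves congruences modulo any other prime $p'$. We choose $p'$ and a place $v$ with $q_v\equiv-1$ modulo $p'$. The trivial and sign characters of the finite Hecke algebra of $H$ at $v$ are then congruent, and we lift this congruence to cusp forms. The argument applies to any reductive group.

\begin{thm}[Vectors of Steinberg Type]\label{thm-st}
Let $G$ be a connected reductive group over a global function field $k$, and $\pi$ a cuspidal representation that is tempered at one unramified place. Let $\CF$ be any Fourier coefficient as in \eqref{fc}, with values in functions on a connected reductive subgroup $H$. Suppose that $\varphi\in\pi$ and $\CF(\varphi)\neq0$. Then for all $v$ in a set of places of positive density, $H$ splits at $v$ and there is $\varphi'\in\BC[G(k_v)]\varphi$ such that $\CF(\varphi')$ is non-zero and generates, under $H(\Fo_v)$, the Steinberg representation of $H(\BF_{q_v})$.
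\end{thm}

This yields summands of $\CM$ with a generic local component, and we then show that their global parameters are generic. Part (2) of Theorem \ref{thm-main} comes from a second congruence, at places with $q_v^{1/2}\equiv-1$. The use of congruences at auxiliary primes to propagate non-vanishing is a familiar idea for modular symbols; see \cite{KN} for a recent form of it. Our second congruence adapts the Smith theory of Treumann and Venkatesh (\cite{TV16}).

Over number fields we know of no such integrality for Bessel-Fourier coefficients, and we do not prove Conjecture \ref{conj} there when $\ell_0\geq2$. We do obtain the following, which contains the case treated in \cite{W}.

\begin{thm}[Number Fields]\label{thm-nf}
Over a number field, Conjecture \ref{conj} holds for special orthogonal groups whenever $\ell_0\leq1$. In particular, it holds for all quadratic spaces of Witt index at most one.
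\end{thm}

Section \ref{sec-bm} sets up parameters and Bessel modules over function fields. We prove Theorem \ref{thm-st} in Section \ref{sec-cong}, and pass from generic local components to generic global parameters in Section \ref{sec-gen}. Theorem \ref{thm-main} is proved in Section \ref{sec-bp}. The last section treats number fields.

\section{Bessel Modules over Function Fields}\label{sec-bm}

Until Section \ref{sec-nf}, $k$ is a global function field of characteristic $p$, with ring of adeles $\BA$ and separable closure $k^s$. At a place $v$ we write $\Fo_v$, $\varpi_v$ and $q_v$ for the ring of integers, a uniformizer and the order of the residue field. For a split group over $k_v$, $\Ind(\chi)$ is the normalized principal series attached to an unramified character $\chi$. We regard $\ol{\BQ}$ as a subfield of $\BC$.

\subsection{Cusp forms and their parameters}\label{ssec-par}
Let $G$ be a connected reductive $k$-group. By a {\sl cuspidal representation} we mean an irreducible space $\pi$ of cusp forms on $G(\BA)$ with central character of finite order, so that a realization is always fixed. Cusp forms of given level and central character form a finite-dimensional space defined over $\ol\BQ$, and have compact support modulo $G(k)$ and the center (\cite[I.2]{MW95}). Hence each $\varphi\in\pi$ takes finitely many values, and Satake parameters are algebraic. A place is {\sl unramified} for $\pi$ if the local component has a non-zero vector fixed by a hyperspecial subgroup.

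\begin{thm}[V. Lafforgue \cite{VL18}]\label{thm-vl}
For every prime $p'\neq p$ and every embedding $\ol\BQ\to\ol\BQ_{p'}$, there is a continuous semisimple parameter $\Gal(k^s/k)\to{}^LG(\ol\BQ_{p'})$ with the following property. At each place unramified for $\pi$, it is unramified, and the semisimple part of Frobenius is the Satake parameter of $\pi$.
\end{thm}

Whenever classical groups are discussed, we assume $p\neq2$. Let $E$ be $k$ or a quadratic extension of $k$. Let $W$ be a non-degenerate quadratic or Hermitian space over $E$ of dimension $m$, and put $H=\Isom(W)^\circ$. We exclude the split $\SO_2$.

Let $\sigma$ be a cuspidal representation of $H(\BA)$. Fix an isomorphism $\BC\cong\ol\BQ_{p'}$. The standard representation of the dual group gives a semisimple representation $\rho_\sigma$ of $\Gal(k^s/E)$. By the Langlands correspondence for general linear groups (\cite{LL02}), it corresponds to an isobaric sum
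\begin{equation}\label{par}
\phi_\sigma=\tau_1|\det|^{s_1}\boxplus\cdots\boxplus\tau_d|\det|^{s_d}.
\end{equation}
Here the $s_i$ are real, and $\tau_i$ is a unitary cuspidal automorphic representation of $\GL_{a_i}(\BA_E)$, tempered at its unramified places. Since $\phi_\sigma$ is (conjugate) self-dual, the set of the $s_i$ is symmetric about $0$.

We say that $\sigma$ has a {\sl generic global parameter} if all $s_i$ are zero. Equivalently, $\sigma$ is tempered at one, and then at every, unramified place. By Proposition \ref{prop-nt} below, the $\tau_i$ are then distinct and (conjugate) self-dual, as for a generic global Arthur parameter.

\subsection{Fourier coefficients and Bessel modules}
Let $U$ be a $k$-split unipotent subgroup of a connected reductive group $G$, and $\psi$ a character of $U(k)\bs U(\BA)$. Let $H\subset G$ be a connected reductive subgroup that normalizes $U$ and whose adelic points fix $\psi$. Using the invariant probability measure, put
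\begin{equation}\label{fc}
\CF(\varphi)(h)=\int_{U(k)\bs U(\BA)}\varphi(uh)\psi^{-1}(u)\,du,\qquad h\in H(\BA).
\end{equation}
The map $\CF$ is $H(\BA)$-equivariant.

\begin{lem}[Integrality]\label{lem-int}
Let $\CO$ be a valuation ring of $\BC$ in which $p$ is a unit. If $\varphi$ takes values in $\CO$, then so does $\CF(\varphi)$.
\end{lem}

\begin{proof}
We have $U(\BA)=U(k)U_0$ for a compact open subgroup $U_0$, which is a pro-$p$ group. So \eqref{fc} is an average over a finite $p$-group. The values of $\psi$ are roots of unity and lie in $\CO$.
\end{proof}

Now let $G=\Isom(V)^\circ$ with $\dim_EV=n$, and write
$$
V=Y\oplus(Ew\perp W)\oplus Y^*.
$$
Here $Y$ and $Y^*$ are totally isotropic with dual bases $e_1,\dots,e_\ell$ and $e_{-1},\dots,e_{-\ell}$, and $w$ is anisotropic. Thus $n-m=2\ell+1$. Let $U_\ell$ be the unipotent radical of the stabilizer of the full flag of $Y$ given by its basis. With a non-trivial character $\psi_E$ of $E\bs\BA_E$, put
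$$
\psi_{\ell,w}(u)=\psi_E\Big(\sum_{i=1}^{\ell-1}\langle ue_{i+1},e_{-i}\rangle+\langle uw,e_{-\ell}\rangle\Big).
$$
The coefficient \eqref{fc} for $(U_\ell,\psi_{\ell,w})$ and $H=\Isom(W)^\circ$ is denoted by $\CF^{\ell,w}$. For $\ell=0$ it is restriction to $H(\BA)$.

For a totally isotropic subspace $Z\subset w^\perp$, let $U_Z$ be the unipotent radical of its stabilizer in $G$, and let $U'_Z\subset U_Z$ be the subgroup fixing $w$. Then
\begin{equation}\label{mir}
(\GL(Z)\ltimes U_Z)/U'_Z\cong\GL(Z)\ltimes\Hom(Ew,Z)
\end{equation}
is the mirabolic subgroup of $\GL(Z\oplus Ew)$. The next statement is \cite[Proposition 2.2]{JZ20} over number fields. We give a proof that is valid in our setting.

\begin{prop}[Cuspidality]\label{prop-cusp}
Let $\pi$ be cuspidal and $\CF^{\ell_0,w}(\pi)\neq0$. Then $H$ is not the split $\SO_2$, and $\CF^{\ell_0,w}(\pi)$ is a direct sum of cuspidal representations of $H(\BA)$.
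\end{prop}

\begin{proof}
Let $X\subset W$ be non-zero and totally isotropic, and put $Z=X\oplus Y$. For $\varphi\in\pi$, integration over $U'_Z(k)\bs U'_Z(\BA)$ gives an automorphic function $\Phi$ on the group \eqref{mir}. For $0\neq Z_1\subset Z$, the inverse image of the unipotent radical of the stabilizer of $Z_1$ in $\GL(Z\oplus Ew)$ contains $U_{Z_1}$. Hence $\Phi$ is cuspidal, and is a sum of translates of its Whittaker coefficient (\cite{Sh74}). That coefficient is a Bessel-Fourier coefficient of $\varphi$ of index $\dim Z>\ell_0$. So $\Phi=0$ for all $\varphi$.

Let $N_X$ be the unipotent radical of the stabilizer of $X$ in $H$. Then $U'_Z$ is a normal subgroup of $U_{\ell_0}N_X$, on which $\psi_{\ell_0,w}\otimes1$ is trivial. Therefore the constant term of $\CF^{\ell_0,w}(\varphi)$ along $N_X$ is zero. If $H$ were the split $\SO_2$, then $N_X$ would be trivial and the Bessel module would vanish. So $H$ has anisotropic center, and its space of cusp forms is semisimple.
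\end{proof}

\section{Congruences at Auxiliary Places}\label{sec-cong}

\subsection{Choice of the places}
The first half of the following proof is a standard use of Kummer theory; compare \cite{P09}.

\begin{lem}[Auxiliary Places]\label{lem-aux}
Let $\pi_i$ be finitely many cuspidal representations of connected reductive groups $G_i$, all unramified and tempered at a place $v_0$. Let $R\subset\BC$ be a finitely generated ring, $a\in\{\frac12,1\}$, and $C>0$. There is a valuation ring $\CO\supset R$ of $\BC$, with maximal ideal $\Fm$ and residue characteristic $p'>\max(C,2,p)$, such that for all $v$ in a set of positive density:
\begin{enumerate}
\item $q_v^a\equiv-1\pmod\Fm$;
\item each $G_i$ splits at $v$, and $\pi_{i,v}$ is the spherical subquotient of some $\Ind(\chi_i)$ with $\chi_i\equiv1\pmod\Fm$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k'/k$ be a finite Galois extension that splits all $G_i$, and fix faithful representations of the groups $G_i^\vee\rtimes\Gal(k'/k)$. Let $\Gamma$ be the group generated by the eigenvalues of the Satake parameters at $v_0$ in these representations. Its elements are algebraic numbers of absolute value one. Put $Q=q_{v_0}^a>1$.

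Choose a number field $F\ni\sqrt{-1}$ and a group of $S$-units of $F$ that contains $\Gamma$ and $Q$. Write this group as $\mu_F\times\Lambda$, with $\Lambda$ free of finite rank, and put $b=|\mu_F|\,[k':k]$. Then $\Gamma^b\subset\Lambda$, and $Q^b$ has infinite order in $\Lambda/\Gamma^b$. So for some $e$ there is a homomorphism $c:\Lambda\to\mu_{2^e}$ with $c(\Gamma^b)=1$ and $c(Q^b)=-1$.

Put $F'=F(\mu_{2^e})$. This extension is cyclic, and its quadratic subextension, if there is one, is generated by the square root of a root of unity in $F$. Hence no element of $\Lambda\smallsetminus\Lambda^2$ is a square in $F'$. By Kummer theory,
$$
\Gal(F'(\Lambda^{1/2^e})/F')=\Hom(\Lambda,\mu_{2^e}).
$$
By the Chebotarev theorem, infinitely many primes $\Fp$ of $F'$ have Frobenius $c$. For these, $x^{(N\Fp-1)/2^e}\equiv c(x)$ for all $x\in\Lambda$. With $f=b(N\Fp-1)/2^e$ we get
\begin{equation}\label{kummer}
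\Gamma^f\equiv1,\qquad Q^f\equiv-1\pmod\Fp.
\end{equation}
All but finitely many $\Fp$ lie under a prime of the ring generated by $R$ and the integers of $F'$. Take such a $\Fp$ of large residue characteristic $p'$, and a valuation ring $\CO$ of $\BC$ that dominates a prime over it. The ring $\CO\cap\ol\BQ$ comes from an embedding $\ol\BQ\to\ol\BQ_{p'}$.

Theorem \ref{thm-vl} and our faithful representations now give linear representations $\rho_i$ of $\Gal(k^s/k)$. Let $\nu$ be the continuous character sending Frobenius at $v$ to $q_v^a$. Consider the set of $g\in\Gal(k^s/k')$ such that $\nu(g)\equiv-1$ and all eigenvalues of all $\rho_i(g)$ are congruent to $1$. It is open and stable under conjugation. By \eqref{kummer}, it contains the $f$-th power of a Frobenius element at $v_0$. Hence it contains the Frobenius elements at a set of places of positive density. These places satisfy (1) and (2), because the weights of a faithful representation generate the character group of a maximal torus.
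\end{proof}

\subsection{Principal series modulo $p'$}
In this subsection $G$ is split over $\Fo_v$, with Borel subgroup $B=TN$ and Weyl group $\Omega$. Put $q=q_v$ and $K=G(\Fo_v)$. Let $\CI$ be the Iwahori subgroup attached to $B$, and $K(1)$ the first congruence subgroup. The following is an integral form of a case of Kato's irreducibility criterion (\cite{K82}).

\begin{lem}\label{lem-ps}
There is a constant $C$, depending only on the root datum, with the following property. Let $\CO$ be a valuation ring of $\BC$ of residue characteristic $p'>C$, with $p'\neq p$. Assume that $q\not\equiv1$ and $\chi\equiv1\pmod\Fm$. Then $\Ind(\chi)$ is irreducible. Moreover, every $K(1)$-fixed $\CO$-valued function in $\Ind(\chi)$ lies in $\CO[G(k_v)]f^\circ$, where $f^\circ$ is the spherical vector with $f^\circ(1)=1$.
\end{lem}

\begin{proof}
We use the Bernstein presentation of the Iwahori-Hecke algebra $\CH$ (see \cite{HKP10}). Over $\kappa=\CO/\Fm$, it is a free right module over $\Theta=\kappa[\theta_x:x\in X_*(T)]$ with basis $T_\omega$, $\omega\in\Omega$. For a simple reflection $s=s_\alpha$ and $\theta\in\Theta$,
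\begin{equation}\label{bern}
\theta T_s=T_s\,s(\theta)+(q-1)\frac{\theta-s(\theta)}{1-\theta_{-\alpha^\vee}}.
\end{equation}
Let $\Fa\subset\Theta$ be the augmentation ideal. We claim that the module $P=\CH_\kappa\otimes_\Theta\Theta/\Fa$ is irreducible.

The difference quotient in \eqref{bern} maps $\Fa^j$ into $\Fa^{j-1}$. On the associated graded ring $\mathrm{Sym}(X_*(T)\otimes\kappa)$ it induces the divided difference operator $\partial_s$. Let $\theta\in\Fa^j$ have class $\bar\theta\in\mathrm{Sym}^j$. Iterating \eqref{bern} gives
$$
\theta\cdot(T_\omega\otimes1)=
\begin{cases}
0,&\mathrm{length}(\omega)<j,\\
(q-1)^j\,\partial_{\omega^{-1}}(\bar\theta)\,(1\otimes1),&\mathrm{length}(\omega)=j.
\end{cases}
$$
The functionals $\partial_\omega$ on $\mathrm{Sym}^j$, for $\omega$ of length $j$, are linearly independent over $\BQ$ (\cite{BGG73}). They remain so over $\kappa$ when $p'$ is large. Given a non-zero element of $P$, let $j$ be the largest length that occurs in it. Then some $\theta\in\Fa^j$ sends it to the generator $1\otimes1$. This proves the claim.

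Let $L$ be the module of $\CO$-valued functions in $\Ind(\chi)^\CI$. It is free of rank $|\Omega|$ and stable under $\CH_\CO$. The eigenvalues of $\theta_x$ on $\Ind(\chi)^\CI$ are values of $\chi$, so each $\theta_x$ is unipotent on $L/\Fm L$. Hence there is a non-zero map $P\to L/\Fm L$, which is an isomorphism by the claim and a count of dimensions. By Nakayama's lemma, every element of $L\smallsetminus\Fm L$ generates $L$ over $\CH_\CO$. It follows that $\Ind(\chi)^\CI$, and therefore $\Ind(\chi)$, is irreducible (\cite{B76}), and that $L\subset\CO[G(k_v)]f^\circ$.

Finally, the $K(1)$-fixed $\CO$-valued functions in $\Ind(\chi)$ are the $\CO$-valued functions on $B(\BF_q)\bs G(\BF_q)$. They are spanned by the $K$-translates of the characteristic function of the base point, which lies in $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-st}}
Choose $h_0$ with $\CF(\varphi)(h_0)\neq0$. Let $R$ be generated by the values of $\varphi$ and by $\CF(\varphi)(h_0)^{-1}$. Apply Lemma \ref{lem-aux} to $\pi$, with $a=1$ and with $C$ as in Lemma \ref{lem-ps}. We take the field $k'$ in its proof to split $H$ as well. After discarding finitely many places, $\varphi$ is fixed by $K=G(\Fo_v)$, and $H\subset G$ is an embedding of split reductive groups over $\Fo_v$. By Lemma \ref{lem-ps}, $\pi_v=\Ind(\chi)$. Let $\jmath:\Ind(\chi)\to\pi$ be the $G(k_v)$-map with $\jmath(f^\circ)=\varphi$. By the same lemma, $\jmath$ sends $\CO$-valued functions on $B(\BF_q)\bs G(\BF_q)$ to $\CO$-valued cusp forms.

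Put $\ol H=H(\BF_q)$. Since $q\equiv-1$ and $p'$ is odd, the order of $B(\BF_q)$ is a unit in $\CO$. So is the order of the stabilizer $\ol H_x$ of any point $x$ of $B(\BF_q)\bs G(\BF_q)$. Let $x$ run over representatives of the $\ol H$-orbits, and put
$$
f_1=\sum_x|\ol H_x|^{-1}\delta_x.
$$
This function is $\CO$-valued, and $\sum_{h\in\ol H}hf_1=f^\circ$.

Let $\ol B_H$ be a Borel subgroup of $\ol H$, and put $f_2=\sum_{b\in\ol B_H}bf_1$. For $\omega$ in the Weyl group $\Omega_H$ of $H$, let $T_\omega$ now denote the sum over $\ol B_H\omega\ol B_H/\ol B_H$, acting on $\ol B_H$-fixed vectors. The Bruhat decomposition gives the first formula below, and the second is a definition:
$$
f^\circ=\sum_{\omega\in\Omega_H}T_\omega f_2,\qquad
f'=\sum_{\omega\in\Omega_H}(-q)^{-\mathrm{length}(\omega)}T_\omega f_2.
$$
Since $-q\equiv1$, the cusp form $\varphi'=\jmath(f')$ satisfies
\begin{equation}\label{cong}
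\varphi'\equiv\varphi\pmod\Fm.
\end{equation}
By Lemma \ref{lem-int}, $\CF(\varphi')(h_0)$ is congruent to the unit $\CF(\varphi)(h_0)$, and so is non-zero. On the other hand, the quadratic relations give $T_sf'=-f'$ for every simple reflection $s$. A non-zero $\ol B_H$-fixed vector with this property generates the Steinberg representation. This applies to $\CF(\varphi')$ by equivariance, and proves the theorem.\qed

\medskip
We also need the following known fact.

\begin{lem}\label{lem-stgen}
An irreducible smooth representation $\sigma_v$ of a split group $H(k_v)$ that contains the inflated Steinberg representation of $H(\BF_q)$ is generic.
\end{lem}

\begin{proof}
It has an Iwahori-fixed vector, so it embeds in some $\Ind(\xi)$ (\cite{B76}). Let $B=TN$ be a Borel subgroup of $H$, and $\omega_0$ the longest Weyl element. Let $\psi_N$ be a generic character of $N(k_v)$ that induces a non-degenerate character of $N(\BF_q)$. The vectors of $\Ind(\xi)$ that are fixed by the first congruence subgroup and transform by $\psi_N$ under $N(\Fo_v)$ form a line. It is spanned by a function $f$ supported on $B(k_v)\omega_0N(\Fo_v)$. The Steinberg representation restricts to the regular representation of $N(\BF_q)$, so $f\in\sigma_v$. The Jacquet functional on $\Ind(\xi)$ (\cite{CS80}) takes the value $\mathrm{vol}(N(\Fo_v))f(\omega_0)\neq0$ at $f$.
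\end{proof}

\section{Generic Local Components and Global Parameters}\label{sec-gen}

In this section $H=\Isom(W)^\circ$, as in Section \ref{ssec-par}.

\begin{thm}[Generic Component]\label{thm-gen}
Let $\sigma$ be a cuspidal representation of $H(\BA)$. If $\sigma_v$ is generic at one place $v$ where $H$ splits, then $\sigma$ has a generic global parameter.
\end{thm}

Ciubotaru and Harris (\cite{CH}) prove such a statement for simple groups when $\sigma_v$ is unramified and some local component is tempered. For split adjoint simple groups, \cite{OAI} removes the second hypothesis. Our $\sigma_v$ may be ramified and $H$ need not be split over $k$, so we give a proof that is independent of these results.

At a place $u$ where $H$ splits and $\sigma$ is unramified, $\CS(\sigma_u)$ denotes the multiset of eigenvalues of the Satake parameter in the standard representation.

\subsection{Non-generic parameters}
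A {\sl string} of length $l$ and exponent $\alpha$ is a set
$$
S(l,z)=\{zq^{(l-1)/2},zq^{(l-3)/2},\dots,zq^{-(l-1)/2}\},\qquad|z|=q^\alpha.
$$
We use the following parts of the classification of unitary unramified representations over a local field of characteristic different from $2$, with residue field of order $q$.
\begin{enumerate}
\item[(U1)] (\cite{T86}) For a general linear group, the multiset $\CS$ is a union of strings with $|\alpha|<\frac12$.
\item[(U2)] (\cite{MT11}) For the split $\SO_N$, the multiset $\CS$ is a union of pairs $S(l,z)\cup S(l,z^{-1})$ with $0\leq\alpha<1$, and of single strings $S(l,\pm1)$ with $l+N$ odd. If a pair has $\alpha>\frac12$, then $l+N$ is odd, and the union contains another string of length $l$ whose exponent is not $\pm\alpha$.
\end{enumerate}
The idea of playing such a classification against a residual representation is due to H. Kim (\cite{Ki00}).

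\begin{prop}\label{prop-nt}
Let $\sigma$ be cuspidal with parameter \eqref{par}, and put $s_0=\max_is_i$.
\begin{enumerate}
\item If $s_0=0$, the $\tau_i$ are distinct and (conjugate) self-dual.
\item If $s_0>0$, then at almost all places $u$ where $H$ splits, $\sigma_u$ is not generic for any Whittaker datum.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\tau=\tau_i$ with $s_i=s_0$. Form the Eisenstein series attached to $\tau|\det|^s\otimes\sigma$ on the group $H^+$ obtained by adding $a_i$ hyperbolic planes to $W$. On sections that are spherical outside a large finite set $S$, the intertwining operator in its constant term is the product of the local operators at $S$ and of
$$
\frac{L^S(s,\tau\times\phi_\sigma^\vee)\,L^S(2s,\tau,r)}{L^S(s+1,\tau\times\phi_\sigma^\vee)\,L^S(2s+1,\tau,r)},
$$
where $r$ is the exterior square, the symmetric square or an Asai representation. At $s=1+s_0$, all factors but the first are absolutely convergent Euler products. The first is $\prod_jL^S(s-s_j,\tau\times\tau_j^\vee)$. None of its factors vanishes there, since $s-s_j\geq1$, and those with $(\tau_j,s_j)=(\tau,s_0)$ have a pole. The local operators do not vanish on suitable sections supported in the open cell. So the Eisenstein series has a pole at $1+s_0$, of order at least the multiplicity of $(\tau,s_0)$.

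Such a pole is simple, can occur only if $\tau$ is (conjugate) self-dual, and has a square-integrable residue (\cite[IV.3.11, I.4.11]{MW95}). This proves (1).

Now let $s_0>0$, let $u\notin S$ be split, and put $q=q_u$. The residue gives a unitary unramified representation of $H^+(k_u)$. Its multiset $\CS^+$ consists of $\CS(\sigma_u)$, whose entries have absolute values between $q^{-s_0}$ and $q^{s_0}$, and of further entries of absolute value $q^{\pm(1+s_0)}$. We claim that some root of the dual group of $H$ takes the value $q$ on the Satake parameter of $\sigma_u$.

Consider a string of $\CS^+$ whose first entry has absolute value $q^{1+s_0}$. Its length $l$ is at least $2$. If $l=2$, its exponent is $\frac12+s_0>\frac12$. By (U1) and (U2), $H$ is then odd orthogonal, and there is another string of length $2$ with an exponent of smaller absolute value. That string lies in $\CS(\sigma_u)$. If $l\geq3$, the second and third entries of our string lie in $\CS(\sigma_u)$.

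In both cases $\CS(\sigma_u)$ contains two entries $x$ and $x/q$. Their ratio is the value of a root, except possibly when $H$ is even orthogonal and $x/q=x^{-1}$. In that case $|x|=q^{1/2}$, so our string is not a single one. Its partner also contains $x$. Thus $x$ occurs twice in $\CS(\sigma_u)$, and $x^2=q$ is the value of a root. This proves the claim.

After conjugation we may assume that this root is simple. Then $\sigma_u$ is a subquotient of a representation induced from a character of a Levi subgroup of semisimple rank one. By the heredity of Whittaker models, it is not generic.
\end{proof}

\subsection{Restriction in corank one}
In this subsection we work over $k_v$ and assume that $H$ is split and is not a torus. In the orthogonal case, let $e\in W\otimes k_v$ be an anisotropic vector whose stabilizer $H'$ is split, of rank $r$. Let $X\subset e^\perp$ be totally isotropic of dimension $r$. The Whittaker character of the mirabolic group \eqref{mir}, formed with $(H,X,e)$ in place of $(G,Z,w)$, pulls back to a Whittaker datum of $H$. Every Whittaker datum arises from some $e$. In the unitary case, take $H=\GL_{r+1}$ and $H'=\GL_r$.

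We write $\Ind'(\xi)$, with $\xi\in(\BC^\times)^r$, for the unramified principal series of $H'$. The next lemma is a form of the usual argument for generic uniqueness in local Rankin-Selberg theory (see \cite{So93}).

\begin{lem}\label{lem-bz}
Let $\sigma_v$ be an irreducible smooth representation of $H(k_v)$.
\begin{enumerate}
\item If $\sigma_v$ is generic for the above datum, then $\Hom_{H'}(\sigma_v,\Ind'(\xi))$ is non-zero for all $\xi$ in a non-empty Zariski open set.
\item If $\sigma_v$ is unramified and not generic, and $\Hom_{H'}(\sigma_v,\Ind'(\xi))$ is non-zero, then $\xi_i=q_v^{j/2}z$ for some $i$, some $z\in\CS(\sigma_v)$ and some integer $j$ with $|j|\leq C_m$. Here $C_m$ depends only on $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T'N'$ be a Borel subgroup of $H'$, and let $\CN$ be the space of $T'(\Fo_v)$-invariants in the normalized Jacquet module of $\sigma_v$ along $N'$. It is a module over $\BC[z_1^{\pm1},\dots,z_r^{\pm1}]$. The space $\Hom_{H'}(\sigma_v,\Ind'(\xi))$ is non-zero exactly when the character $\xi$ is a quotient of $\CN$.

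Let $\CV$ be the space of $U'_X$-coinvariants of $\sigma_v$ in the orthogonal case, and $\sigma_v$ itself in the unitary case. It is a representation of the mirabolic subgroup of $\GL_{r+1}$. By \cite[Section 3]{BZ77}, its restriction to $\GL_r$ has a filtration whose graded pieces are the parabolically induced representations
$$
\CV_j\times\mathcal{G}_{r-j},\qquad0\leq j\leq r.
$$
Here $\mathcal{G}_i$ is the Gelfand-Graev representation of $\GL_i$, and $\CV_j$ is the $(r+1-j)$-th derivative of $\CV$, twisted by $|\det|^{1/2}$. The piece with $j=0$ is a submodule, and $\CV_0$ is the space of Whittaker coinvariants of $\sigma_v$. Let $\CN_0\subset\CN$ be the contribution of this piece.

For $j\geq1$, the Jacquet module of $\CV_j$ along the Borel subgroup of $\GL_j$ is a quotient of the Jacquet module of $\sigma_v$ along the stabilizer of an isotropic line (of a line, in the unitary case), up to a twist. The latter module has finite length. So the uniformizer in the first factor $\GL_1$ satisfies a non-zero polynomial equation on it. By the geometric lemma (\cite[2.12]{BZ77}), $\CN/\CN_0$ has a finite filtration such that each graded piece is killed by a non-zero polynomial in one of the $z_i$. Hence $\CN/\CN_0$ is killed by a product $D$ of factors $z_i-c$. All twists involved are bounded integral powers of $|\cdot|^{1/2}$. If $\sigma_v$ is unramified, each $c$ therefore has the form $q_v^{j/2}z$ described in (2).

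If $\sigma_v$ is not generic, then $\CN_0=0$. So $D(\xi)=0$ for every quotient character $\xi$ of $\CN$, which gives (2). If $\sigma_v$ is generic, then for every $\xi$ there is a non-zero $\xi$-eigenfunctional $\mu$ on $\CN_0$, because every principal series of $\GL_r$ has a Whittaker functional. When $D(\xi)\neq0$, the functional $\mu\circ D$ is a non-zero $\xi$-eigenfunctional on $\CN$. This gives (1).
\end{proof}

\subsection{Proof of Theorem \ref{thm-gen}}
We may assume that $H$ is not a torus. Suppose that $s_0>0$. We obtain a contradiction by restricting $\sigma$ to a subgroup, in the spirit of Burger and Sarnak (\cite{BS91}).

By approximation, choose an anisotropic vector $e\in W$ whose stabilizer $H'$ is as in Lemma \ref{lem-bz}(1) at $v$. Let $k'$ be the extension of $k$ through which the Galois group acts on the dual groups of $H$ and $H'$. The place $v$ splits completely in $k'$. Let $\gamma\in\Gal(k^s/k')$ be a lift of Frobenius at $v$. Put $\rho=\rho_\sigma\oplus\rho_\sigma^\vee$. Fix a hyperspecial subgroup $K'\subset H'(k_v)$, and let $\CR$ be the spherical Hecke operator with Satake transform
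$$
\widehat\CR(\xi)=\prod_{i=1}^r\ \prod_z\ \prod_{|j|\leq C_m}(1-q_v^{j/2}z\xi_i)(1-q_v^{j/2}z\xi_i^{-1}),
$$
where $z$ runs over the eigenvalues of $\rho(\gamma)$.

By Lemma \ref{lem-bz}(1), $\sigma_v$ has an irreducible quotient $\Ind'(\xi)$ with $\widehat\CR(\xi)\neq0$. So there is a $K'$-fixed $x\in\sigma_v$ with $\CR x\neq0$. The Cayley transform shows that $H(k)$ is dense in $H(k_v)$. Hence a non-zero automorphic form cannot vanish on $H(\BA^v)$, where $\BA^v$ is the ring of adeles away from $v$. We may therefore choose $\varphi=\CR x\otimes x^v\in\sigma$ with $\varphi(1)\neq0$. The restriction of $\varphi$ to $H'(k)\bs H'(\BA)$ is non-zero. It has compact support, since this quotient is closed in $H(k)\bs H(\BA)$.

Pseudo-Eisenstein series are dense in $L^2(H'(k)\bs H'(\BA))$, and are integrals of Eisenstein series in the domain of convergence (\cite[II.1.11, II.1.12]{MW95}). So $\varphi$ pairs non-trivially on $H'$ with a convergent Eisenstein series attached to a cuspidal datum on a Levi subgroup, possibly $H'$ itself. The datum is a twist of one with central character of finite order by characters $c_i^{\deg}$ of the general linear factors. The pairing is holomorphic in the $c_i$, so we may take them to be algebraic $p'$-adic units. Let $\Sigma$ be the corresponding induced representation of $H'(\BA)$. We have an $H'(\BA)$-invariant pairing $\sigma\times\Sigma\to\BC$ that does not vanish at $\varphi$. In particular, $\Sigma_v$ has a $K'$-fixed vector on which $\CR$ is non-zero.

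Apply Theorem \ref{thm-vl} to the Levi subgroup. We get a continuous representation $\rho_\Sigma$ of $\Gal(k^s/k')$ whose Frobenius eigenvalues give the Satake parameters of $\Sigma$ at $v$ and at almost all other places that split in $k'$. Put $\rho'=\rho_\Sigma\oplus\rho_\Sigma^\vee$, and let $\nu$ be the character sending Frobenius at $u$ to $q_u^{1/2}$. The function
$$
\Xi(g)=\prod_{|j|\leq C_m}\det\big(1-\nu(g)^j\,\rho(g)\otimes\rho'(g)\big)
$$
is continuous on $\Gal(k^s/k')$. By the choice of $\CR$, we have $\Xi(\gamma)\neq0$.

At almost every place $u$ that splits in $k'$, the representation $\sigma_u$ is not generic, by Proposition \ref{prop-nt}. The pairing shows that its restriction to $H'(k_u)$ has an irreducible quotient that is a subquotient of $\Sigma_u^\vee$. This quotient embeds in $\Ind'(\xi)$ for some $\xi$ representing the Satake parameter of $\Sigma_u^\vee$. By Lemma \ref{lem-bz}(2), $\Xi$ vanishes at the Frobenius elements at $u$. These elements are dense in $\Gal(k^s/k')$, so $\Xi=0$. This contradiction proves the theorem.\qed

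\section{Branching Problem at the First Occurrence}\label{sec-bp}

We now prove Theorem \ref{thm-main}. Write $\CF=\CF^{\ell_0,w}$. By Proposition \ref{prop-cusp}, $\CM$ is a direct sum of cuspidal representations.

\subsection{Existence of generic summands}
Let $\varphi\in\pi$ satisfy $\CF(\varphi)\neq0$, and take $v$ and $\varphi'$ as in Theorem \ref{thm-st}. If $\CF(\varphi')$ has a non-zero projection to a summand $\sigma$ of $\CM$, then $\sigma_v$ contains the inflated Steinberg representation. By Lemma \ref{lem-stgen} and Theorem \ref{thm-gen}, $\sigma$ has a generic global parameter. Thus
\begin{equation}\label{ingen}
0\neq\CF(\varphi')\in\CM_\gen.
\end{equation}

Next, let $T$ be an element of the Hecke algebra of $\prod_{u\in S}H(k_u)$ with $T\CM\neq0$. Apply the above to a vector $\varphi\in T\pi$ with $\CF(\varphi)\neq0$, and to a place $v\notin S$. Then $\varphi'\in T\pi$. By \eqref{ingen}, the space $T\CM\cap\CM_\gen=T\CM_\gen$ is non-zero. This proves Part (1).

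The particular shape of the Bessel subgroup played no role here. Part (1) holds for any Fourier coefficient as in Theorem \ref{thm-st}, on any reductive group $G$, provided that $H$ is as in Section \ref{ssec-par} and the coefficient is cuspidal on $H$.

\subsection{Infinitely many generic summands}
Suppose that $H$ is not trivial and that the summands of $\CM_\gen$ fall into finitely many isomorphism classes $\sigma_1,\dots,\sigma_d$. Any other summand of $\CM$ is non-tempered at its unramified places. So some spherical Hecke operator would kill all $\sigma_i$ without killing that summand, contrary to Part (1). Hence $\CM=\CM_\gen$.

Choose $\varphi\in\pi$ with $\CF(\varphi)(1)=1$. Apply Lemma \ref{lem-aux} to $\pi,\sigma_1,\dots,\sigma_d$, with $a=\frac12$ and with $R$ generated by the values of $\varphi$. Take a resulting place $v$ at which all data are unramified, and put $q=q_v$. Then $q^{1/2}\equiv-1\pmod\Fm$, and $p'$ divides $q-1$.

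Define a cocharacter $\lambda$ of $H$ over $\Fo_v$ as follows. In the orthogonal case, $\lambda(c)$ acts by $c$ and $c^{-1}$ on two dual isotropic lines of $W$, and trivially on their orthogonal complement. In the unitary case, $\lambda(c)=\mathrm{diag}(c,1,\dots,1)\in\GL_m$. For $J=G$ or $H$, the cocharacter $\lambda$ is minuscule or central in $J$. Let $N_J$ be the unipotent subgroup of $J$ on which $\lambda$ has weight one, and put $\epsilon_J=(-1)^{\dim N_J}$. Since $\dim N_G-\dim N_H=n-m$ is odd,
\begin{equation}\label{sign}
\epsilon_G=-\epsilon_H.
\end{equation}

Put $t=\lambda(\varpi_v)$, $\Delta=\lambda(\mu_{p'})\subset H(\Fo_v)$ and $\Tr=\sum_{\delta\in\Delta}\delta$. Let $A_G$ and $A_H$ be the modules of $\CO$-valued functions in $\pi$ and in $\CM$, respectively. The element $t$ acts on
$$
\widehat A_J=A_J^\Delta/(\Tr A_J+\Fm A_J^\Delta).
$$
By Lemma \ref{lem-int}, $\CF$ induces a $t$-equivariant map $\widehat A_G\to\widehat A_H$.

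\begin{lem}\label{lem-tate}
If $x\in A_J$ is fixed by $J(\Fo_v)$, then its class in $\widehat A_J$ is killed by a power of $t-\epsilon_J$.
\end{lem}

\begin{proof}
Let $\CI\subset J(\Fo_v)$ be an Iwahori subgroup for which $\lambda$ is dominant. The Hecke operator attached to $\CI t\CI$ acts on $y\in A_J^\CI$ by
$$
T_\lambda y=\sum_{u\in N_J(\Fo_v)/tN_J(\Fo_v)t^{-1}}uty.
$$
The index set is a vector space over $\BF_q$, on which $\Delta$ acts by scalars. The action is free away from zero, and $\Delta$ fixes $ty$. Hence $T_\lambda y\in ty+\Tr A_J$. It follows that $T_\lambda^ix$ and $t^ix$ have the same class for all $i\geq0$.

The eigenvalues of $T_\lambda$ on $\Ind(\chi)^\CI$ are values of $\chi$ multiplied by $q^{(\dim N_J)/2}$. For the local components of $\pi$ and of the $\sigma_i$, they are therefore congruent to $\epsilon_G$ and $\epsilon_H$, respectively. So $x$ is killed by $P(T_\lambda)$ for a monic $P\in\CO[X]$ that is congruent to a power of $X-\epsilon_J$.
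\end{proof}

Apply the lemma to $\varphi$ and to $\CF(\varphi)$. The class of $\CF(\varphi)$ is killed by a power of $t-\epsilon_G$ and by a power of $t-\epsilon_H$. By \eqref{sign}, and since $p'$ is odd, this class is zero. Thus
$$
\CF(\varphi)=\Tr\,y+z,\qquad y\in A_H,\quad z\in\Fm A_H.
$$
Let $\CI^+$ be the pro-$p$ radical of the Iwahori subgroup of $H$ used above. It is normalized by $\Delta$ and fixes $\CF(\varphi)$. After averaging, we may assume that it fixes $y$. Each $\sigma_{i,v}$ is a subquotient of an unramified principal series, so its $\CI^+$-fixed vectors are fixed by the whole Iwahori subgroup. Hence $\Delta$ fixes $y$, and $\Tr\,y=p'y$. Therefore $\CF(\varphi)\in\Fm A_H$, which contradicts $\CF(\varphi)(1)=1$. This completes the proof of Theorem \ref{thm-main}.\qed

\section{Number Fields}\label{sec-nf}

Now let $k$ be a number field and $G=\SO(V)$. Conjecture \ref{conj} presupposes the endoscopic classification. As in \cite{JZ19}, we take it as given, together with its compatibility with Satake parameters at unramified places.

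\subsection{Proof of Theorem \ref{thm-nf}}
Put $\ell=\ell_0\leq1$. We may assume that $m=n-2\ell-1\geq3$, since otherwise every parameter of $H$ is generic. Choose a finite place $v$ where $G$ splits and $\pi$ is unramified. By the Jacquet-Shalika bound, the entries of $\CS(\pi_v)$ have absolute values strictly between $q_v^{-1/2}$ and $q_v^{1/2}$. So $\pi_v$ is generic (\cite{CS80}).

For an anisotropic vector $w$, let $\mathcal{J}_w$ be the Jacquet module of $\pi_v$ for $(U_\ell,\psi_{\ell,w})$, and write $H_w$ for the group $H$. The local Rankin-Selberg integrals for $\SO_n\times\GL_{[m/2]}$ converge in a half-plane and are not identically zero (\cite{So93}, \cite{Ka13}). They give a vector $w_v$ over $k_v$, with $H_{w_v}$ split, such that $\Hom(\mathcal{J}_{w_v},\Ind(\xi))\neq0$ for a Zariski dense set of $\xi$. Let $\CR$ be the spherical Hecke operator of $H_{w_v}$ with Satake transform
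$$
\prod_i\prod_{z\in\CS(\pi_v)}(\xi_i-q_v^{1/2}z)(\xi_i^{-1}-q_v^{1/2}z).
$$
Then there is a non-zero $x\in\CR\,\mathcal{J}_{w_v}$. We claim that there are a rational vector $w$ and a vector $\varphi\in\pi$ such that $\CF^{\ell,w}(\varphi)$ is non-zero and lies in the image of a conjugate of $\CR$.

If $\ell=0$, then $\mathcal{J}_{w_v}=\pi_v$, and after conjugation $w_v$ is a multiple of a rational vector $w$. By weak approximation there is $\varphi=x\otimes x^v$ with $\varphi(1)\neq0$. This gives the claim.

If $\ell=1$, the group $U_1$ is abelian. So $\pi_v$ is the space of compactly supported sections of a sheaf on the dual of $U_1(k_v)$, with stalks $\mathcal{J}_w$. Lift $x$ to a section $y$ fixed by a compact open subgroup $K_1$ of the Levi subgroup $(\GL_1\times\SO_{n-2})(k_v)$. The orbit $K_1w_v$ is compact and open. Multiply $y$ by its characteristic function, to obtain a section $y'$. The value of $y'$ at $cw_v$ is $cx$ for each $c\in K_1$. By weak approximation, choose $\varphi=y'\otimes x^v$ with $\varphi(1)\neq0$. Some term in the Fourier expansion of $\varphi$ along $U_1$ is non-zero at the identity. It is attached to a rational vector $w=cw_v$ with $c\in K_1$. The claim follows, with the operator $c\CR c^{-1}$.

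The function $\CF^{\ell,w}(\varphi)$ is cuspidal (\cite[Proposition 2.2]{JZ20}), so it has a non-zero projection to some cuspidal representation $\sigma$. By the claim, $\sigma_v$ is unramified, and $\CS(\sigma_v)$ does not meet $q_v^{1/2}\CS(\pi_v)$. Hence the parameter of $\sigma$ has no block $(\tau,2)$ with $\tau$ a constituent of the parameter of $\pi$. By \cite[Theorem 3.1]{JZ19}, recalled in the Introduction, it is generic.\qed

\subsection{Non-generic summands}
One proposed route to Conjecture \ref{conj} is \cite[Conjecture 3.2]{JZ19}, which predicts that non-generic summands never occur at the first occurrence index. As stated, that prediction fails. Let $V$ be a quaternion division algebra $D$ with its reduced norm, so that $\ell_0=0$. There is an isogeny $G\to\mathrm{P}D^\times\times\mathrm{P}D^\times$, which maps the stabilizer $H$ of $w=1$ isomorphically onto the diagonal. Let $f\neq0$ belong to an infinite-dimensional automorphic representation $\pi_0$ of $\mathrm{P}D^\times$. The pullback of $f\otimes\bar f$ to $G(\BA)$ has period $\|f\|^2$ over $H$. So some cuspidal $\pi$ with the generic parameter $\mathrm{Ad}(\pi_0)\boxplus1$ has a non-zero period against the trivial representation of $H(\BA)$. That representation is cuspidal, and its parameter is $(1,2)$. The same example over a function field shows that $\CM_\gen$ can be smaller than $\CM$ in Theorem \ref{thm-main}.

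\end{document}
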